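\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Tr{{\rm Tr\,}}
\def\Ent{{\rm Ent}}
\def\Var{{\rm Var\,}}
\def\Re{{\rm Re\,}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\T{\mathbb T}
\def\E{{\rm E}}
\def\la{\langle}
\def\ra{\rangle}
\def\pf{\noindent{\sl Proof : }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Random Point Fields for Fractional Statistics\\ at Any Temperature and Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sutherland gas realizes fractional statistics with any parameter $g>0$ in one dimension. We prove that, at every temperature and density, its position distribution has a thermodynamic limit. The limiting random point field is absolutely regular, has Gaussian fluctuations with the Haldane--Wu variance, and tends to ${\rm Sine}_{2g}$ at zero temperature.
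\end{abstract}

\section{Introduction}

Which random point field does one see in a gas of particles with fractional statistics?

For para-statistics the corresponding question has been answered. Tamura and Ito derived the boson and fermion point fields from the canonical ensemble \cite{TI1}. They then showed that para-fermions of order $p$, and para-bosons at low density, give the fields of Shirai and Takahashi \cite{ST} with $\alpha=\mp1/p$ \cite{TI2}. The latter paper ends by asking for the physics of point fields which do not come from the symmetric group, and it points to fractional statistics.

In one dimension, the ideal gas with statistics parameter $g$ is Sutherland's model \cite{Su,Po,Is}. It describes bosons for $g=0$ and fermions for $g=1$, and its thermodynamic functions are those of Haldane and Wu \cite{Hal,Wu}. In the ground state the positions form the circular ensemble of Dyson index $2g$. Its limit is the field ${\rm Sine}_{2g}$ of Killip--Stoiciu and Valk\'o--Vir\'ag \cite{KS,VV,Na}; see \cite{As,CL} for recent Gibbsian approaches.

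Much less is known at positive temperature. The case $g=1$ is determinantal and describes the bulk of the Moshe--Neuberger--Shapiro matrix model \cite{MNS,Jo}. The cases $g=1/2,2$ were proposed as models of critical level statistics \cite{KT,GV}. These works conjecture a low temperature form of the pair correlation, and \cite{GV} computes the slope of the number variance from the compressibility. However, we know of no proof that a limiting field exists for any $g\ne0,1$. The potential is singular, and attractive for $g<1$. It decays like $r^{-2}$, a rate at which one dimensional systems can have phase transitions \cite{Th,FS}.

We prove the following.

\medskip
\noindent{\bf Theorem} {\sl For every $g>0$, and at every positive temperature and density, the canonical position distribution of the Sutherland gas converges in the thermodynamic limit. The limit is an absolutely regular random point field. It obeys a central limit theorem whose variance is the Haldane--Wu compressibility, and it converges to ${\rm Sine}_{2g}$ as the temperature tends to zero.}
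\medskip

The idea is that the tail $r^{-2}$ couples only to the density, whose fluctuations can be controlled by the exact spectrum. We deduce that any two equilibrium states can be cut and glued together at a bounded cost in free energy, and this forces them to have the same limit. Uniqueness from a bounded surface energy is an idea of \cite{Ar,BLP}. Here the surface energy is unbounded, and its expectation has to be estimated.

The model is recalled in Sect.2 and the results are stated in Sect.3. They are proved in Sections 4, 5 and 6. Sect.7 contains some comments.

\section{Brief review on the Sutherland model}

Let $\T_L=\R/L\Z$, $L\geq20$, $h=2\pi/L$ and $x_{ij}=x_i-x_j$. The Hamiltonian is
\[
H=-\sum_{j=1}^N\partial_j^2+2g(g-1)\sum_{i<j}\frac{(\pi/L)^2}{\sin^2(\pi x_{ij}/L)}
\]
on symmetric functions in $L^2(\T_L^N)$. Put
\[
\Psi_0=\prod_{i<j}|\sin(\pi x_{ij}/L)|^g,\qquad E_0(N,L)=\frac{\pi^2g^2N(N^2-1)}{3L^2}.
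\]
Precisely, $H$ is defined by closing the form
\begin{equation}\label{form}
Q(\Psi)=\int|\nabla(\Psi/\Psi_0)|^2\,\Psi_0^2\,dx+E_0\|\Psi\|^2
\end{equation}
on the {\sl regular} vectors, those for which $\Psi/\Psi_0$ is symmetric and Lipschitz.

It is classical \cite{Su,Fo} that $H$ has an orthonormal basis of eigenfunctions $\Psi_\lambda$, indexed by integers $\lambda_1\geq\dots\geq\lambda_N$. Here $\Psi_\lambda/\Psi_0$ is a homogeneous Jack Laurent polynomial in $z_j=e^{ihx_j}$, with coefficients continuous in $g>0$. The eigenvalue is
\begin{equation}\label{spec}
\sum_jk_j^2,\qquad k_j=h\big(\lambda_j+g(N+1-2j)/2\big).
\end{equation}

A {\sl state} on $\T_L$ is a density matrix $\Gamma$ on the symmetric Fock space which commutes with $N$ and has finite mean energy. We write $\la\,\cdot\,\ra_\Gamma$ for expectations. A state is {\sl regular} if it is an integral of projections onto regular vectors, and {\sl invariant} if it commutes with the translations. The positions, extended periodically, define a random counting measure $\xi$ on $\R$, whose law is denoted by $P_\Gamma$. Weak convergence of such laws refers to the vague topology.

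We write $S(\Gamma)$ for the entropy, $S(\Gamma|\Gamma')$ for the relative entropy, and $\Ent(\,\cdot\,|\,\cdot\,)$ for the classical relative entropy. We use the following standard facts \cite{OP}. The entropy is subadditive and lower semicontinuous. Measurements decrease the relative entropy, so $\Ent(P_\Gamma|P_{\Gamma'})\leq S(\Gamma|\Gamma')$. Finally, $\Ent$ is jointly weakly lower semicontinuous.

\section{Fractional Statistics and Random Point Fields}

\subsection{The thermodynamic limit}

Fix $g>0$, an inverse temperature $\beta>0$ and a density $\rho>0$. Define $w=w(t)>0$ by $w^g(1+w)^{1-g}=e^{-t}$, and put $u=\log(1+1/w)$. Then
\begin{equation}\label{wu}
e^{-u}+e^{t-gu}=1,\qquad u'=\frac1{w+g},\qquad u''=\frac{w(1+w)}{(w+g)^3}.
\end{equation}
Let
\[
\omega(\mu)=\int_\R\frac{dk}{2\pi}\,u(\mu-\beta k^2).
\]
Since $u''(t)$ decays exponentially as $t\to\pm\infty$, the function $\omega''$ is positive and bounded on $\R$. Moreover $\omega'$ increases from $0$ to $\infty$. We determine $\mu$ and $\kappa$ by
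\[
\rho=\omega'(\mu)=\int_\R\frac{dk}{2\pi}\,\frac1{w(\mu-\beta k^2)+g},\qquad \kappa=\omega''(\mu).
\]
The {\sl canonical state} is $e^{-\beta H}/Z_N$ on the $N$ particle space. The {\sl grand canonical state} is $\gamma_L=e^{-\beta H+\mu N}/\Xi_L(\mu)$. Both are invariant and regular. The excess free energy of a state on $\T_L$ is
\[
F(\Gamma)=\beta\la H\ra_\Gamma-\mu\la N\ra_\Gamma-S(\Gamma)+L\omega(\mu).
\]

\begin{thm}\label{main}
There is a translation invariant random point field $P=P_{g,\beta,\rho}$ on $\R$, of density $\rho$, with the following properties.

{\rm(i)} $P_\Gamma\to P$ weakly for every sequence of invariant states with $L\to\infty$ and $F(\Gamma)=o(L)$. This applies to the canonical states with $N/L\to\rho$, and to $\gamma_L$.

{\rm(ii)} $P$ is absolutely regular. That is, the total variation distance between the joint law of $\xi|_{(-\infty,-r)}$ and $\xi|_{(r,\infty)}$ and the product of their laws tends to $0$ as $r\to\infty$.

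{\rm(iii)} $P$ is weakly continuous in $(g,\beta,\rho)\in(0,\infty)^3$.
\end{thm}

The same field is seen in almost every single eigenstate. Let $P_\lambda$ be the law of $\xi$ under $|\Psi_\lambda|^2dx$.

\begin{cor}\label{eth}
Let $f$ be a bounded continuous function of $\xi$, let $\delta>0$, and let $N/L\to\rho$. There is $c>0$ such that, for large $L$, the set of $\lambda$ with $|P_\lambda(f)-P(f)|>\delta$ has canonical probability at most $e^{-cL}$.
\end{cor}

\subsection{Fluctuations and zero temperature}

\begin{thm}\label{clt}
Under $P$, as $\ell\to\infty$, we have $\ell^{-1}\Var\xi([0,\ell])\to\kappa$, and $(\xi([0,\ell])-\rho\ell)/\sqrt\ell$ converges in law to the centered Gaussian of variance $\kappa$.
\end{thm}

\begin{thm}\label{sine}
As $\beta\to\infty$, the field $P_{g,\beta,\rho}$ converges weakly to ${\rm Sine}_{2g}$, scaled to have density $\rho$.
\end{thm}

\noindent{\sl Remark 1 : } For $g=1$ and odd $N$, the $|\Psi_\lambda|^2$ are the squared Slater determinants of periodic plane waves. Hence $P_{1,\beta,\rho}$ is the fermion field of \cite{TI1}.

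\noindent{\sl Remark 2 : } For $g\neq1$, the family $\{P_{g,\beta,\rho}\}_{\rho>0}$ is not one of the families of \cite{ST} with kernel $rG(1-\alpha rG)^{-1}$, $G=e^{\beta\triangle}$. Indeed, in both cases the variance per unit length is the derivative of the density in the logarithm of the fugacity. So the variance, as a function of $\rho$, determines the fugacity expansion. With $a=e^t$, (\ref{wu}) gives
\[
u'=a+(1-2g)a^2+\tfrac12(1-3g)(2-3g)a^3+\cdots.
\]
This agrees with $a/(1-\alpha a)$ to third order only if $g^2=g$.

\section{Proof of Theorem \ref{main}}

Constants $C,c>0$ depend only on $(g,\beta,\rho)$, locally uniformly.

\subsection{The partition function}

\begin{lem}\label{part}
$|\log\Xi_L(\mu')-L\omega(\mu')|\leq C(1+|\mu'|)$ for all real $\mu'$. The canonical states with $N/L\to\rho$ satisfy $F=o(L)$.
\end{lem}

\pf Let $Z_N(a)$ be the sum of $e^{-\beta\sum k_j^2}$ over $k_N\in a+h\Z$ and $k_j-k_{j+1}\in h(g+\{0,1,2,\dots\})$. By (\ref{spec}), $Z_N=Z_N(a)$ for some $a$. If we fix the differences and sum over $k_N$, then $a$ enters only through the value of $t$ in $\sum_{m\in\Z}e^{-\beta Nh^2(m+t)^2}$. This sum lies between $e^{-\beta Nh^2/4}$ and $1$ times its value at $t=0$. Hence
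\begin{equation}\label{offset}
Z_N(a)\leq e^{\beta Nh^2/4}Z_N(a')\qquad(a,a'\in\R).
\end{equation}
The factor amounts to a shift of $\mu'$ by $O(L^{-2})$. So it suffices to estimate $\sum_Ne^{\mu'N}Z_N(0)$.

Put $U(k)=u(\mu'-\beta k^2)$ and start a Markov chain at $-Mh$, $M\in\N$. From $k$ it jumps to $k+h$ with probability $e^{-U(k)}$. Otherwise it records a particle at $k$ and jumps to $k+gh$; by (\ref{wu}) this has probability $e^{\mu'-\beta k^2-gU(k)}$. Almost surely finitely many particles are recorded. The possible outcomes are the configurations counted by the $Z_N(0)$ with $k_N\geq-Mh$.

An outcome has probability $e^{\mu'N-\beta\sum k_j^2}e^{-\Sigma/h}$, where $\Sigma$ is a Riemann sum for $\int_{-Mh}^\infty U$ of mesh at most $(1+g)h$. The total variation of $U$ is $2u(\mu')\leq C(1+|\mu'|)$. Summing over the outcomes and letting $M\to\infty$ proves the first claim.

Let $\delta>0$. By the first claim and the exponential Chebyshev inequality, the density concentrates at $\rho'=\omega'(\mu+\delta)>\rho$ in the grand canonical state with parameter $\mu+\delta$. So there is $N'=\rho'L+o(L)$ with
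\[
\log Z_{N'}\geq L\omega(\mu+\delta)-(\mu+\delta)N'-o(L).
\]
Separating the lowest $N$ momenta and using (\ref{offset}), we have
\[
Z_{N'}\leq CZ_NZ_{N'-N}\leq CZ_N\,e^{t(N'-N)}\,\Xi_L(-t).
\]
Let $L\to\infty$, then $\delta\to0$, then $t\to\infty$. Since $\omega(-\infty)=0$, we get $\log Z_N+\mu N\geq L\omega(\mu)-o(L)$. The reverse inequality follows from the first claim. \qed

Put $F_+=1+\max(F,0)$. For every state on $\T_L$ and every real $t$, we obtain
\begin{gather}
F=S(\Gamma|\gamma_L)+O(1)\geq-C,\qquad \la H\ra\leq C(F_++L),\label{F1}\\
t\la N-\rho L\ra\leq F+L\big(\omega(\mu+t)-\omega(\mu)-t\rho\big)+C(1+|t|),\label{F2}\\
\la(N-\rho L)^2\ra\leq CLF_+.\label{F3}
\end{gather}
The energy bound and (\ref{F2}) follow from the positivity of the relative entropy with respect to the grand canonical states with parameters $(\beta/2,\mu)$ and $(\beta,\mu+t)$. For (\ref{F3}), the boundedness of $\omega''$ gives $\la e^{t(N-\rho L)}\ra_{\gamma_L}\leq Ce^{CLt^2}$ for all $t$. Hence $\la e^{c(N-\rho L)^2/L}\ra_{\gamma_L}\leq C$, and the entropy inequality applies.

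\subsection{A local form of the energy}

Choose a smooth even function $\theta$, supported in $[-1,1]$ and nonincreasing on $[0,\infty)$, with $\theta(r)=1-r^2$ for $|r|\leq1/2$. Put
\[
b(r)=\frac{\theta(r)}r,\qquad J=\prod_{i<j}\exp\Big(-g\int_{|x_{ij}|}^\infty b(r)\,dr\Big),
\]
where $|x_{ij}|$ is the distance in $\T_L$. The ratio $\Psi_0/J$ is smooth and positive. So the regular vectors are the $\Psi=J\Phi$ with $\Phi$ symmetric and Lipschitz. Integration by parts in (\ref{form}) gives
\begin{equation}\label{local}
Q(\Psi)=K(\Psi)+\int(V+W)|\Psi|^2,\qquad K(\Psi)=\sum_j\int|\partial_j\Phi|^2J^2,
\end{equation}
where $V+W$ is $HJ/J$ computed away from collisions.

The two-body part is $V=\sum_{i<j}\sum_{m\in\Z}v(x_{ij}+mL)$, with
\[
v(r)=2g(g-1)r^{-2}-2gb'(r)-2g^2b(r)^2.
\]
This function is smooth and even on all of $\R$, and it equals $2g(g-1)r^{-2}$ for $|r|\geq1$.

The part $W$ is a sum over triples. A triple with consecutive gaps $r,s$ contributes $2g^2$ times
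\begin{multline*}
b(r)b(s)-b(r+s)\big(b(r)+b(s)\big)\\
=\frac{r\theta(s)\big(\theta(r)-\theta(r+s)\big)+s\theta(r)\big(\theta(s)-\theta(r+s)\big)}{rs(r+s)}.
\end{multline*}
This is nonnegative and bounded. It vanishes unless $r,s<1$, and it is at least $2$ if $r+s\leq1/2$.

Let $n_a$ be the number of particles in $[a-8,a+8]$. Let $K_a$ be obtained from $K$ by restricting the $j$-th integral to $x_j\in[a-8,a+8]$. The {\sl local energy} is
\[
e_\Gamma(a)=1+\la K_a\ra_\Gamma+\la n_a^3\ra_\Gamma.
\]

\begin{lem}\label{stab}
Every regular state satisfies $\int_{\T_L}e_\Gamma(a)\,da\leq C(\la H\ra_\Gamma+L)$, where $C$ depends only on $g$.
\end{lem}

\pf Divide $\T_L$ into intervals of length between $1/4$ and $1/2$, containing $m_i$ particles. Then $W\geq c\sum m_i(m_i-1)(m_i-2)$ and $|V|\leq C\sum m_i^2$. So $V+W\geq c\sum m_i^3-CL$, and (\ref{local}) gives the claim. \qed

For $g\geq1$, local exclusion bounds of this kind are due to \cite{LS}.

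\subsection{Cutting and gluing}

Let $q=\xi-\rho\,dx$, and let $q(a,a')$ be its mass between $a$ and $a'$. For $R\geq20$ put
\[
d_R(\Gamma,a)=\sup_{t\in\R}\frac{\la q(a,a+t)^2\ra_\Gamma}{D_R(t)},\qquad D_R(t)=(1+|t|)^{3/2}+\frac{t^2}{\sqrt R}.
\]
For a regular state this is finite, since $\la N^2\ra<\infty$.

An {\sl arc} of length $\ell\geq20$ is a regular state $\sigma$ on $\T_\ell$ with no particle within distance $1$ of the point $0$. We also regard it as a state in an interval of length $\ell$. Put
\[
d(\sigma)=\sup_{0\leq t\leq\ell}(1+t)^{-3/2}\la q(0,t)^2+q(\ell-t,\ell)^2\ra_\sigma.
\]
Two arcs placed end to end give a regular state $\sigma\otimes\sigma'$ on $\T_{\ell+\ell'}$.

\begin{prop}\label{cut}
{\rm(a)} $F(\sigma\otimes\sigma')\leq F(\sigma)+F(\sigma')+C(1+d(\sigma)+d(\sigma'))$.

{\rm(b)} Let $\Gamma$ be a regular state on $\T_L$. Let $a_1,\dots,a_M$ divide $\T_L$ into intervals $I_i=[a_i,a_{i+1}]$ with lengths in $[20,R]$. Put $\Delta=\sum_i(e_\Gamma(a_i)+d_R(\Gamma,a_i))$. There are arcs $\sigma_i$ in $I_i$ such that
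\begin{gather}
\sum_i\la H\ra_{\sigma_i}\leq\la H\ra_\Gamma+C\Delta,\qquad d(\sigma_i)\leq C\big(1+d_R(\Gamma,a_i)+d_R(\Gamma,a_{i+1})\big),\label{cutE}\\
\sum_iF(\sigma_i)\leq F(\Gamma)+C\Delta.\label{cutF}
\end{gather}
Their configurations are obtained from that of $\Gamma$ by randomly moving particles inside the intervals $[a_i-4,a_i+4]$. Also $e_{\sigma_i}(a)=e_\Gamma(a)$ if $a\in I_i$ is at distance at least $16$ from both ends. The constant in (\ref{cutE}) does not depend on $\beta$.
\end{prop}

\pf {\sl Step 1: states which are already empty near the cuts.} Let $\Gamma'$ be regular, with no particle within distance $1$ of any $a_i$. Its marginals $\sigma_i$ in the $I_i$ are arcs, as one sees by freezing the other particles. The factor $J$ is a product over the $I_i$, and $K$ and $W$ are sums over them. With $\hat v=\int_\R v$,
\[
V=\frac12\int_{[0,L)}\!\int_\R v(x-y)\,dq(y)\,dq(x)+\Big(\rho\hat v-\frac{v(0)}2\Big)N-\frac{\rho^2\hat v}2L+O(N/L^2).
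\]
The second and third terms are additive over the intervals. The double integral term is the sum over $i$ of $\frac12\iint_{I_i\times I_i}v\,dq\,dq$ and of
\begin{multline*}
\int_{x\in I_i}\int_{y>a}v(y-x)\,dq(y)\,dq(x)\\
=\int_0^\infty\!\!\int_0^\infty v''(s+t)\,q\big(a-\min(s,|I_i|),a\big)\,q(a,a+t)\,ds\,dt,
\end{multline*}
where $a=a_{i+1}$. Since $|I_i|\leq R$, the Schwarz inequality bounds the expectation of the last expression, in modulus, by
\[
C\,d_R(\Gamma',a)\int_0^\infty\!\!\int_0^\infty\frac{(1+s)^{3/4}(1+t)}{(1+s+t)^4}\,ds\,dt\leq C\,d_R(\Gamma',a).
\]
Also $\la N\ra/L^2\leq C(1+d_R(\Gamma',a_1))$. So there is a quantity ${\cal E}(\sigma_i)$, depending on $\sigma_i$ alone, such that
\[
\Big|\la H\ra_{\Gamma'}-\sum_i{\cal E}(\sigma_i)\Big|\leq C\sum_i\big(1+d_R(\Gamma',a_i)\big).
\]
We apply this also to each $\sigma_i$ on its own circle, with one cut. By periodicity $d_\ell(\sigma,0)\leq Cd(\sigma)$ for an arc of length $\ell$. Therefore
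\begin{equation}\label{split}
\Big|\la H\ra_{\Gamma'}-\sum_i\la H\ra_{\sigma_i}\Big|\leq C\sum_i\big(1+d_R(\Gamma',a_i)+d(\sigma_i)\big).
\end{equation}
For $\Gamma'=\sigma\otimes\sigma'$ and $R=\ell+\ell'$, periodicity gives $d_R\leq C(d(\sigma)+d(\sigma'))$ at both cuts. The entropy is additive, so (a) follows.

{\sl Step 2: choice of a wall.} We describe the operation near one cut, which we place at $0$, and we write $n=1+n_0$. Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For $y\in[-1,1]$ put
\[
A_y=\sum_j\zeta(x_j)|x_j-y|^{-2/3},\qquad m=1+\sum_j\zeta(x_j)\leq n.
\]
Since $\int_{-1}^1A_y\,dy\leq6m$, the set of $y$ with $A_y\leq6m$ has measure at least $1$. Let $0\leq\eta\leq1$ be smooth, equal to $1$ on $[0,6]$ and to $0$ on $[7,\infty]$. Define
\[
\chi_y=\eta(A_y/m)\Big(\int_{-1}^1\eta(A_{y'}/m)^2\,dy'\Big)^{-1/2}.
\]
Then $0\leq\chi_y\leq1$ and $\int\chi_y^2\,dy=1$. Where $A_y\leq7m$ we have $\sum_{|x_j|\leq2}|x_j-y|^{-10/3}\leq(7m)^5$. Hence
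\begin{equation}\label{gradchi}
|\nabla\chi_y|^2\leq Cn^3.
\end{equation}

{\sl Step 3: opening a gap.} Let $T=T_y$ be the identity outside $[-4,4]$, and let it map $[-4,y)$ onto $[-4,-1)$ and $(y,4]$ onto $(1,4]$. We take it increasing and smooth away from $y$, with $T'$, $1/T'$ and $T''$ bounded uniformly in $y$. Define an isometry and a trace preserving map by
\[
(U_y\Psi)(Tx)=\Psi(x)\prod_jT'(x_j)^{-1/2},\qquad \Lambda(\Gamma)=\int_{-1}^1U_y\chi_y\Gamma\chi_yU_y^*\,dy.
\]
Let $\Gamma'$ be the result of applying this map at all $M$ cuts, and let $\sigma_i$ be its marginals. On configurations, the map chooses $y$ with density $\chi_y(x)^2$ and replaces $x$ by $T_yx$. This proves the statement on configurations. It also gives $d_R(\Gamma',a_i)\leq C(1+d_R(\Gamma,a_i))$, because a count in an interval lies between the old counts in the intervals shortened and lengthened by $8$ at both ends. The bound on $d(\sigma_i)$ follows.

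{\sl Step 4: energy.} For $\Psi=J\Phi$ we have $U_y\chi_y\Psi=J\Phi'$, where
\[
\Phi'(Tx)=\chi_y(x)\Phi(x){\cal R}(x),\qquad {\cal R}(x)=\frac{J(x)}{J(Tx)}\prod_jT'(x_j)^{-1/2}.
\]
The logarithmic derivative of ${\cal R}$ is
\[
\partial_j\log{\cal R}=g\sum_{k\neq j}\big[b(x_j-x_k)-T'(x_j)\,b(Tx_j-Tx_k)\big]-\frac{T''(x_j)}{2T'(x_j)}.
\]
The bracket vanishes unless $x_j,x_k\in[-5,5]$. If they lie on the same side of $y$, it is bounded, by Taylor's formula. If they lie on opposite sides, its second term vanishes. Its first term is then zero unless $x_j,x_k\in[-2,2]$, and it is at most
\[
|x_j-x_k|^{-1}\leq|x_j-y|^{-1/3}|x_k-y|^{-2/3}
\]
in modulus. So, on the support of $\chi_y$,
\begin{equation}\label{gradR}
|\nabla\log{\cal R}|^2\leq Cn^3+CA_y^3\leq Cn^3.
\end{equation}
In particular $\Phi'$ is Lipschitz, and $\Gamma'$ is regular. A change of variables gives
\[
K(J\Phi')=\sum_j\int T'(x_j)^{-2}\big|\chi_y\partial_j\Phi+\Phi\,\partial_j\chi_y+\chi_y\Phi\,\partial_j\log{\cal R}\big|^2J^2dx.
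\]
The same formula holds for all cuts at once, with the products of the $\chi$'s and of the ${\cal R}$'s. If $x_j$ is at distance more than $5$ from all cuts, the $j$-th integrand is the original one after integration over the $y$'s. This proves the statement on $e_{\sigma_i}$. For the other particles we use (\ref{gradchi}) and (\ref{gradR}), and obtain
\[
\la K\ra_{\Gamma'}\leq\la K\ra_\Gamma+C\sum_ie_\Gamma(a_i).
\]

The change of $W$ is at most $C\sum_in_{a_i}^3$. The change of $V$ is at most
\[
C\sum_in_{a_i}\int\frac{d\xi(x)}{(1+|x-a_i|)^2}=2C\sum_in_{a_i}\int_0^\infty\frac{\xi([a_i-t,a_i+t])}{(1+t)^3}\,dt.
\]
Its expectation is at most $C\sum_i(1+d_R(\Gamma,a_i))$. Together with (\ref{split}), this proves (\ref{cutE}).

{\sl Step 5: entropy.} The map $\Lambda$ for $M$ cuts satisfies $\Lambda(1)\leq2^M$. Let $p_i$, $p'_k$ be the eigenvalues of $\Gamma$, $\Gamma'$, and let $\varphi_i$, $\varphi'_k$ be the eigenvectors. Put $B_{ki}=\la\varphi_k',\Lambda(|\varphi_i\ra\la\varphi_i|)\varphi_k'\ra$. Then $p'=Bp$, the columns of $B$ sum to $1$, and its rows sum to at most $2^M$. By Jensen's inequality,
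\[
S(\Gamma')-S(\Gamma)=\sum_{k,i}B_{ki}p_i\log\frac{p_i}{p_k'}\geq-\log\sum_{k,i}B_{ki}p'_k\geq-M\log2.
\]
Since $\sum S(\sigma_i)\geq S(\Gamma')$ and the particle number is unchanged, (\ref{cutF}) follows. \qed

\subsection{Density fluctuations}

Fix a constant $C_0\geq1$ with $F(\gamma_L)\leq C_0$ for all $L$.

\begin{lem}\label{disc}
Let $40\leq R\leq L$, and let $\Gamma$ be an invariant regular state with $F(\Gamma)\leq C_0L/R$. Then $e_\Gamma\leq C$ and
\[
\la q(0,t)^2\ra_\Gamma\leq C(1+|t|+t^2/R)\qquad(t\in\R).
\]
For $20\leq\ell\leq R/2$, one can cut from $\Gamma$ an arc $\sigma$ of length $\ell$ with $F(\sigma)\leq C$ and $d(\sigma)\leq C$.
\end{lem}

\pf By (\ref{F1}), Lemma \ref{stab} and invariance, $e_\Gamma\leq C$. Hence $\la q(0,t)^2\ra\leq C(1+|t|)^2$. Write $d=d_R(\Gamma,0)<\infty$.

Cut $\T_L$ into $\lfloor L/\ell\rfloor-1$ intervals of length $\ell$ and one of length in $[\ell,2\ell)$. By (\ref{cutF}) and (\ref{F1}), some arc $\sigma$ of length $\ell$ has $F(\sigma)\leq C(1+d)$. Apply (\ref{F3}) to $\sigma$ on $\T_\ell$. Its particle number differs from the count in $\Gamma$ by at most $n_{a_i}+n_{a_{i+1}}$. Thus $\la q(0,\ell)^2\ra_\Gamma\leq C\ell(1+d)$. By invariance and the triangle inequality,
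\[
\la q(0,t)^2\ra_\Gamma\leq C(1+d)(1+|t|+t^2/R)\qquad(t\in\R).
\]
We use the trivial bound for $|t|\leq t_0$, and this bound for $|t|>t_0$. If $t_0\leq R$, this gives
\[
d\leq C\sqrt{t_0}+C(1+d)/\sqrt{t_0}.
\]
Take for $t_0$ a large constant. Then $d\leq C$ if $R\geq t_0$. If $R<t_0$, the trivial bound alone gives $d\leq C$. All the claims follow. \qed

\subsection{Uniqueness of the limit}

We may assume that the states in (i) are regular. Indeed, compress $\Gamma$ to the span of finitely many $\Psi_\lambda$ and normalize. As the span increases, $P_\Gamma$, $\la H\ra$ and $\la N\ra$ are recovered in the limit, and $S$ is lower semicontinuous.

If $F(\Gamma)=o(L)$, Lemma \ref{disc} applies eventually for each fixed $R$. So the laws $P_\Gamma$ are tight, and their limit points are invariant with density $\rho$. Let $P'$, $P''$ be limit points of two such sequences. Let $\nu$ be the law of the configuration which is distributed as $P'$ on $(-\infty,0)$ and, independently, as $P''$ on $(0,\infty)$.

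Cut an arc of length $\ell$ from each sequence as in Lemma \ref{disc}, and glue the two at $0$. By Proposition \ref{cut}(a) and (\ref{F1}), $S(\sigma\otimes\sigma'|\gamma_{2\ell})\leq C$. We measure the positions in $O_r=\{8<|x|<r\}$ and pass to the limit along the two sequences. This gives
\begin{equation}\label{key}
\Ent\big(\nu|_{O_r}\,\big|\,P_{\gamma_{2\ell}}|_{O_r}\big)\leq C\qquad(r<\ell-8),
\end{equation}
with $C$ independent of $r$ and $\ell$. Let $P$ be a limit point of $P_{\gamma_{2\ell}}$, and let ${\cal F}_r$ be the $\sigma$-field generated by $\xi$ outside $[-r,r]$. Letting $\ell\to\infty$ and then $r\to\infty$, we obtain
\begin{equation}\label{ac}
\nu\ll P\quad\mbox{on }{\cal F}_8.
\end{equation}

Let $f$ be a bounded local function, and let $f_+$ and $f_-$ be its ergodic averages over the translations to the right and to the left. Both are ${\cal F}_8$-measurable. Since $P$ is invariant, $f_+=f_-$ holds $P$-almost surely, and hence $\nu$-almost surely. But $f_+$ and $f_-$ are independent under $\nu$. So they are equal to the same constant, and this constant is both $P'(f)$ and $P''(f)$. Thus $P'=P''$, and this law is ergodic. One of the sequences may be $\gamma_L$, so the law is $P$. With Lemma \ref{part}, this proves (i).

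For (ii), we adapt an argument familiar from \cite{Be}. Now $P'=P''=P$. Translating $\nu$ by $a$ only moves the junction, which does not change $\nu$ on ${\cal F}_r$ for $r>|a|$. So the restriction of $\nu$ to ${\cal F}_\infty=\bigcap_r{\cal F}_r$ is translation invariant. Its density with respect to $P$ is then invariant, and equals $1$ by ergodicity. By (\ref{ac}) and the reverse martingale theorem, the density of $\nu$ on ${\cal F}_r$ tends to $1$ in $L^1(P)$. This is (ii).

For (iii), let the parameters converge to $(g,\beta,\rho)$. The corresponding fields are tight; let $P'$ be a limit point. The constant in (\ref{key}) is locally uniform, and $P_{\gamma_{2\ell}}$ is continuous in the parameters for fixed $\ell$. Hence (\ref{key}) and (\ref{ac}) hold with $P''=P'$. Since $P$ is ergodic, $f_+=P(f)$ holds $P'$-almost surely. So $P'=P$. \qed

\noindent{\sl Proof of Corollary \ref{eth} : } Suppose the claim fails. Then, along a subsequence and for one choice of sign, the set of $\lambda$ with $\pm(P_\lambda(f)-P(f))>\delta$ has probability $e^{-o(L)}$. The canonical state conditioned on this set is invariant and has $F=o(L)$. This contradicts Theorem \ref{main}(i). \qed

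\section{Proof of Theorem \ref{clt}}

Let $\E$ denote expectation under $P$. Lemma \ref{disc} applies to $\gamma_L$ with $R=L$. In particular $\E\,q(0,t)^2\leq C(1+|t|)$, and the third moments of local counts are bounded uniformly in $L$. Put
\[
X=X_\ell=\ell^{-1/2}\int_0^\ell\min(1,x,\ell-x)\,dq(x).
\]
It differs from $q(0,\ell)/\sqrt\ell$ by $o(1)$ in $L^2$.

\begin{lem}\label{cond}
Let $\varphi:\R\to[0,1]$ be Lipschitz, $0<\delta<1/4$ and $s\in\R$. Let $\ell\to\infty$ along a sequence on which $\E\,\varphi(X)^2\to m>0$. Then
\begin{gather}
\limsup\frac sm\,\E[\varphi(X)^2X]\leq\log\frac1m+\frac C\delta+(1+4\delta)\frac{\kappa s^2}2,\label{c1}\\
\limsup\E[\varphi(X)^2X^2]\leq Cm\Big(\log\frac1m+\frac1\delta\Big)+C\delta.\label{c2}
\end{gather}
The constant does not depend on $\varphi,\delta,s,m$.
\end{lem}

\pf We let $L\to\infty$ first and $\ell\to\infty$ afterwards; $o(1)$ refers to this order. Put $\chi=\varphi(X)$, $m_L=\la\chi^2\ra_{\gamma_L}=m+o(1)$ and $\Gamma=\chi\gamma_L\chi/m_L$. We have $\la|\nabla\chi|^2\ra_{\gamma_L}=O(1/\ell)$.

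The state $\tilde\Gamma=\gamma_L^{1/2}\chi^2\gamma_L^{1/2}/m_L$ has the same entropy and mean particle number as $\Gamma$. For an eigenfunction $\Psi$ with eigenvalue $E$,
\[
Q(\chi\Psi)=E\|\chi\Psi\|^2+\int|\nabla\chi|^2|\Psi|^2.
\]
So the energies of $\Gamma$ and $\tilde\Gamma$ differ by $o(1)$. Since $\tilde\Gamma\leq\gamma_L/m_L$, we have $S(\tilde\Gamma|\gamma_L)\leq\log(1/m_L)$. Thus
\begin{equation}\label{Fcond}
F(\Gamma)\leq\log(1/m)+C+o(1).
\end{equation}

We look for two cuts whose cost does not depend on $m$. At every point, $e_\Gamma$ and $d_L(\Gamma,\cdot)$ are at most $C/m+o(1)$. Cut first at $-\ell$ and $2\ell$. The arc between these points has $F\leq C/m+o(1)$, so its energy is at most $C\ell$ for large $\ell$, by (\ref{F1}). By Lemma \ref{stab}, the integral of $e_\Gamma$ over $[-\ell+16,2\ell-16]$ is at most $C\ell$. We can therefore choose
\[
a_1\in[-2\delta\ell,-\delta\ell],\qquad a_2\in[\ell+\delta\ell,\ell+2\delta\ell]
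\]
with $e_\Gamma(a_i)\leq C/\delta$.

Next we show $d_L(\Gamma,a_i)\leq C$. By Lemma \ref{disc}, there is $t_0=t_0(m)$ such that $\la q(a_i,a_i+t)^2\ra_\Gamma\leq D_L(t)$ for $|t|\geq t_0$. For $|t|\leq t_0$, Theorem \ref{main}(i),(ii) and the bound on third moments give, uniformly,
\[
\la q(a_i,a_i+t)^2\ra_\Gamma=\E\,q(0,t)^2+o(1),
\]
because $a_i$ is at distance at least $\delta\ell$ from $[0,\ell]$. This proves the bound.

Now cut $\Gamma$ at $a_1$ and $a_2$ instead. By (\ref{cutF}) and (\ref{Fcond}), the arc $\sigma$ between them, of length $\ell'\leq(1+4\delta)\ell$, satisfies
\[
F(\sigma)\leq\log(1/m)+C/\delta+o(1).
\]
Up to an error which is $o(1)$ in $L^2$, its particle number satisfies $(N-\rho\ell')/\sqrt\ell=X+Y$, where
\[
Y=\ell^{-1/2}\big(q(a_1,-\sqrt\ell)+q(\ell+\sqrt\ell,a_2)\big).
\]
We have $\E Y=0$ and $\E Y^2\leq C\delta+o(1)$. Theorem \ref{main}(ii), applied to each of the two terms of $Y$, gives $\E[\chi^2Y]=o(1)$. Now (\ref{c1}) follows from (\ref{F2}) for $\sigma$ with $t=s/\sqrt\ell$, and (\ref{c2}) follows from (\ref{F3}). \qed

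{\sl Gaussian limits.} For $A\geq2$, take $\varphi=1/A$ on $[-A+1,A-1]$ and $\varphi=1$ outside $[-A,A]$, linear in between. Then $A^{-2}\leq m\leq CA^{-2}$. Letting $A\to\infty$ and then $\delta\to0$ in (\ref{c2}), we get
\[
\lim_{A\to\infty}\limsup_{\ell\to\infty}\E[X_\ell^2;|X_\ell|\geq A]=0.
\]
Any sequence $\ell\to\infty$ has a subsequence along which $X_{\ell/k}$ converges in law to some $Y_k$, for every $k\in\N$. The $Y_k$ are centered and their squares are uniformly integrable. Divide $[0,\ell]$ into $k$ blocks, remove gaps of length $\sqrt\ell$ between them, and apply Theorem \ref{main}(ii). This shows that $Y_1$ is distributed as $k^{-1/2}$ times the sum of $k$ independent copies of $Y_k$. By Lindeberg's theorem, $Y_1$ is Gaussian. Its variance $\tau$ is the limit of $\E X_\ell^2$ along the subsequence. It remains to show $\tau=\kappa$.

{\sl Upper bound.} Suppose $\tau>0$. Take $\varphi=0$ on $(-\infty,A]$ and $\varphi=1$ on $[A+1,\infty)$. Then $\log(1/m)=(1+o(1))A^2/2\tau$ as $A\to\infty$. The left side of (\ref{c1}) is at least $sA$ for $s>0$. Optimizing in $s$ gives
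\[
\frac{A^2}{2\kappa(1+4\delta)}\leq(1+o(1))\frac{A^2}{2\tau}+\frac C\delta.
\]
Letting $A\to\infty$ and then $\delta\to0$, we get $\tau\leq\kappa$.

{\sl Lower bound.} Fix $s>0$ and put $\mu'=\mu+s/\sqrt\ell$. Primes denote the objects defined with $\mu'$ and $\rho'=\omega'(\mu')$. By Lemma \ref{disc}, we can cut from $\gamma'_L$, with $L$ large, an arc $\sigma$ of length $\ell$ with $F'(\sigma)\leq C$ and $d'(\sigma)\leq C$. Its mean particle number is $\rho'\ell+O(1)$. Hence $d(\sigma)\leq C+o(1)$ and
\[
F(\sigma)=F'(\sigma)+(\mu'-\mu)\la N\ra_\sigma-\ell\big(\omega(\mu')-\omega(\mu)\big)\leq\frac{\kappa s^2}2+C+o(1).
\]
Glue $\sigma$ to an arbitrarily long arc cut from $\gamma_L$. As in (\ref{key}), we obtain for $I=(8,\ell-8)$
\[
\Ent(P'|_I\,|\,P|_I)\leq\kappa s^2/2+C+o(1).
\]
Let $B$ be the event $q(I)/\sqrt\ell\geq\kappa s-\sqrt s$. Under $P'$ this variable has mean $\kappa s+o(1)$ and variance at most $C$, so $P'(B)\geq1-C/s$ for large $\ell$. The entropy inequality gives
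\[
(1-C/s)\log(1/P(B))\leq\kappa s^2/2+C+o(1).
\]
Let $\ell\to\infty$ along the subsequence, and then $s\to\infty$. We find $\tau>0$ and $\kappa^2/\tau\leq\kappa$. Thus $\tau=\kappa$. \qed

\section{Proof of Theorem \ref{sine}}

In this section constants do not depend on $\beta$. We first show that states of low energy are rigid. The argument is a form of the loop equation method; compare \cite{BMP}.

\begin{lem}\label{rigid}
Let $\Gamma$ be an invariant regular $N$ particle state with $\rho/2\leq N/L\leq2\rho$ and $\la H\ra-E_0\leq\varepsilon L$, where $0\leq\varepsilon\leq1$. Then
\[
\Var\xi([0,t])\leq C\big(\log(2+t)+\varepsilon t^2\big)\qquad(t\geq0).
\]
\end{lem}

\pf Put $p_m=\sum_jz_j^m$ and $\varsigma=\sum_{m\geq1}L^{-2}\la|p_m|^2\ra\,\delta_{hm}$. For real $f$ we have $\Var\int f\,d\xi=2\int|\hat f|^2d\varsigma$. Lemma \ref{stab} bounds $\la\xi([0,1])^2\ra$. Testing with $e^{ikx}1_{[0,1]}$, we get $\varsigma([k,k+1])\leq C$.

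Let ${\cal L}=\Psi_0^{-2}\nabla\cdot\Psi_0^2\nabla$. Direct calculation gives
\[
{\cal L}p_m=-h^2m\Big[(1-g)mp_m+gNp_m+g\sum_{a=1}^{m-1}p_ap_{m-a}\Big].
\]
Let $\eta\geq1$ and $r=e^{-h\eta}$. Put
\[
G=\sum_{m\geq1}\frac{r^{2m}}m|p_m|^2,\qquad\phi(z)=\sum_{m\geq1}r^mp_mz^m,\qquad Y=\int(N+\Re\phi)|\phi|^2,
\]
where the integral is the average over $|z|=1$. Then
\[
{\cal L}G=2h^2\sum_{m\geq1}mr^{2m}\big(N+(g-1)|p_m|^2\big)-2gh^2Y.
\]
The function $N+2\Re\phi$ is the sum of the Poisson kernels of the points $r\bar z_j$. It is nonnegative, so $Y\geq\frac N2\int|\phi|^2$. Also $|\partial_jG|\leq2h|\phi(r\bar z_j)|$, and subharmonicity gives $|\nabla G|^2\leq8h^2Y$. By (\ref{form}) and integration by parts,
\[
|\la{\cal L}G\ra|\leq2\big(\varepsilon L\la|\nabla G|^2\ra\big)^{1/2}\leq gh^2\la Y\ra+8\varepsilon L/g.
\]
Combining these facts and dividing by $L$, we get
\[
2\pi^2g\frac NL\int e^{-2\eta k}d\varsigma\leq\frac N{2L\eta^2}+4\pi|g-1|\int ke^{-2\eta k}d\varsigma+\frac{8\varepsilon}g.
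\]
For a small constant $k_0$, the part $k\leq k_0$ of the last integral is absorbed on the left. The part $k>k_0$ is at most $C\eta^{-2}$. Hence $\varsigma((0,k])\leq C(k^2+\varepsilon)$ for $k\leq1$. Inserting this in $\Var\xi([0,t])\leq C\int\min(t^2,k^{-2})\,d\varsigma$ proves the lemma. \qed

{\sl An arc close to the ground state.} Fix a large $\ell$ with $\rho\ell\in\N$. Let $\Gamma$ be the canonical state with $L=M\ell$ and $N=\rho L$. By convexity of $\log\Tr e^{-\beta(H-E_0)}$ and Lemma \ref{part} at $\beta=1$,
\[
(\beta-1)\la H-E_0\ra_\Gamma\leq\log\Tr e^{-(H-E_0)}\leq CL.
\]
So for large $\beta$, Lemma \ref{rigid} applies with $\varepsilon=\ell^{-2}$. Thus $e_\Gamma\leq C$ and $d_\ell(\Gamma,\cdot)\leq C$.

Cut $\Gamma$ into $M$ arcs of length $\ell$. The function $E_0(n,\ell)$ is convex in $n\geq0$, and $ME_0(\rho\ell,\ell)\geq E_0(N,L)-CM$. By (\ref{cutE}) and Jensen's inequality, one of the arcs, $\sigma$, satisfies the first of the bounds
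\begin{equation}\label{arc}
\la H-E_0(n,\ell)\ra_\sigma\leq C,\qquad\sup_{0\leq t\leq\ell}\la q(0,t)^2\ra_\sigma\leq C\log\ell.
\end{equation}
Here $n$ is its random particle number. The second bound follows from Lemma \ref{rigid}.

{\sl Relative entropy.} Condition on $n\in[\rho\ell/2,2\rho\ell]$. Label the particles cyclically, starting from a uniformly chosen one, and forget the overall translation. We get a law $\nu_n$ on the simplex
\[
\Big\{x_1<\dots<x_n<x_1+\ell,\ \sum x_j=0\Big\}.
\]
The ground state gives in the same way the log-concave law $\pi_n\propto e^{-{\cal W}}dx$, where ${\cal W}=-2g\sum_{i<j}\log\sin(\pi x_{ji}/\ell)$.

Put $I_n=\int|\nabla\sqrt{d\nu_n/d\pi_n}|^2d\pi_n$. By (\ref{form}) and the convexity of this functional, $I_n$ is at most the conditional expectation of $H-E_0$. We use the HWI inequality for log-concave measures (\cite{OV}; see \cite[Sects.\ 9.4, 10.4]{AGS} for singular potentials):
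\[
\Ent(\nu_n|\pi_n)\leq2\sqrt{I_n}\;W_2(\nu_n,\pi_n),
\]
where $W_2$ is the quadratic Wasserstein distance. If $x^*$ is the equally spaced point of the simplex, the Cram\'er--von Mises identity gives
\[
|x-x^*|^2\leq\frac\ell n\int_0^\ell\big(\xi([0,t])-nt/\ell\big)^2dt.
\]
We estimate the right side by (\ref{arc}) for $\nu_n$, and by Lemma \ref{rigid} with $\varepsilon=0$ for $\pi_n$. Averaging over the above values of $n$, the mean of $W_2^2$ is at most $C\ell\log\ell$. Hence the mean of $\Ent(\nu_n|\pi_n)$ is at most $C\sqrt{\ell\log\ell}$.

{\sl Gap statistics.} We now use convexity in the gaps, as in \cite{EHL}, together with Maurey's argument \cite{Ma}. Let $s_1,\dots,s_n$ be the cyclic gaps. Since ${\cal W}+2g\sum\log s_i$ is convex,
\[
c(x,x'):={\cal W}(x)+{\cal W}(x')-2{\cal W}\Big(\frac{x+x'}2\Big)\geq2g\sum_i\Big(\frac{s_i-s_i'}{s_i+s_i'}\Big)^2.
\]
Fix $\Theta\in C_c^\infty((0,\infty)^k)$, on which constants may now depend, and put $A=\sum_i\Theta(s_i,\dots,s_{i+k-1})$. Then $|A(x)-A(x')|\leq C\sqrt{n\,c(x,x')}$. So for real $t$,
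\[
tA(x')-tA(x)\leq c(x,x')+Ct^2n.
\]
The Pr\'ekopa--Leindler inequality gives $\pi_n(e^{tA})\,\pi_n(e^{-tA})\leq e^{Ct^2n}$. By Jensen's inequality and the entropy inequality,
\[
|\nu_n(A)-\pi_n(A)|\leq C\sqrt{n\,\Ent(\nu_n|\pi_n)}.
\]
The mean of the right side is $o(\ell)$. By (\ref{arc}), $n/\ell\to\rho$ in $L^2$, so the excluded values of $n$ contribute $o(\ell)$ to $\la A\ra_\sigma$.

For an invariant point field $P'$, let $\Theta(P')$ be the expected sum, over the points in $[0,1]$, of $\Theta$ evaluated at the $k$ following gaps. This is continuous under weak convergence when second moments are bounded. The circular ensemble converges to ${\rm Sine}_{2g}$ \cite{KS,Na}, so $\pi_n(A)/\ell\to\Theta({\rm Sine}_{2g})$ as $n/\ell\to\rho$. Also $\la A\ra_\sigma=\ell\,\Theta(P_\Gamma)+O(1)$. We let $M\to\infty$, then $\beta\to\infty$, then $\ell\to\infty$, and obtain
\[
\Theta(P_{g,\beta,\rho})\to\Theta({\rm Sine}_{2g})\qquad(\beta\to\infty).
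\]
The fields $P_{g,\beta,\rho}$ have bounded third moments. So they are tight, and any limit point $P'$ is invariant with density $\rho$ and satisfies $\Theta(P')=\Theta({\rm Sine}_{2g})$ for all $\Theta$. Letting $\Theta\uparrow1$ with $k=1$ shows that $P'$ is simple. Under their Palm measures, $P'$ and ${\rm Sine}_{2g}$ thus have the same gap distributions. By the Palm inversion formula they coincide. \qed

\section{Discussion}

Fractional statistics in one dimension produces a continuous three-parameter family of random point fields. It contains the fermion fields, and it has the fields ${\rm Sine}_{2g}$ on its boundary. By Remark 2, it does not reproduce the $\alpha$-determinantal families for $g\neq1$. Thus the passage from $\alpha=\pm1/p$ to other values of $\alpha$ and the passage to fractional statistics are different generalizations.

Several questions remain. Our constants degenerate as $g\to0$, and we have not proved convergence to the boson field in that limit. The proof of absolute regularity gives no rate. We have no closed formula for the Laplace transform, and we do not address the conjecture of \cite{KT} on the pair correlation. The cutting argument is one dimensional, so it does not apply to anyons in the plane.

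\end{document}
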